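\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{Lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{Example}{Example}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\let\leq=\leqslant
\let\geq=\geqslant

\title{On combinatorial rigidity of Klein polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $n\geq3$ a generic Klein polyhedron in $\R^n$ is determined by its combinatorial type: outside a set of cones of measure zero, every combinatorial isomorphism of sails is induced by an operator from $\GL_n(\Z)$. This solves, for almost all cones, Arnold's problem on invariants determining a multidimensional continued fraction.
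\end{abstract}

\section{Introduction}

A real number is determined by its partial quotients, and these may be prescribed at will.

This fact has a well-known geometric form. Take an angle in $\R^2$ with vertex at the origin and irrational sides. The convex hull of the integer points inside it is bounded by a broken line, infinite in both directions. The integer lengths of its edges and the integer angles at its vertices serve as partial quotients (see~\cite{Kar04}).

\begin{statement}
The sequence of integer lengths and integer angles determines the angle up to the action of $\GL_2(\Z)$, and every two-sided sequence of positive integers occurs.
\end{statement}

In higher dimensions the broken line is replaced by a polyhedral surface.

\begin{defin}
Let $\mathscr C\subset\R^n$ be a simplicial cone with vertex at the origin. The convex hull of the integer points inside $\mathscr C$ is its {\it Klein polyhedron}, and the boundary of this hull is its {\it sail}.
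\end{defin}

A cone is {\it irrational\/} if the hyperplanes of its facets contain no nonzero integer points. By a theorem of Moussafir~\cite{Mou}, the Klein polyhedron of such a cone is a generalized polyhedron, that is, it meets every polytope in a polytope.

Arnold asked for a collection of integer characteristics of a sail that determines the continued fraction up to $\GL_n(\Z)$ (see \cite[Problem~1]{Kar04}, and also \cite{Arn,Ger,Kar17}). Conjecture~1 of~\cite{Kar04} proposes the combinatorial structure of the sail together with the integer volumes of the faces, their integer distances from the origin, and the integer lengths and angles. The known analogues of the Lagrange theorem, due to Korkina~\cite{Kor94} and to German and Lakshtanov~\cite{GL}, also use integer-affine data. So does German's description of lattices with positive norm minimum~\cite{Ger}. For generic cones the frequencies of such data were studied by Kontsevich and Suhov~\cite{KS} and recently by Aggarwal and Andritsch~\cite{AA}.

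In the current paper we show that for generic cones in dimension $n\geq3$ {\it no integer characteristics are needed at all}. The incidences between the faces, which carry no information when $n=2$, already determine the cone.

\section{Formulation of the main result}

A {\it combinatorial isomorphism\/} of two sails is an isomorphism of their sets of faces ordered by inclusion. Simplicial cones form a manifold, so it makes sense to speak of a set of cones of full measure. Everywhere below $n\geq3$.

\begin{Theorem}\label{main}
There is a set of simplicial cones in $\R^n$ of full measure with the following property. If $\mathscr C$ and $\mathscr C'$ belong to this set, then every combinatorial isomorphism between their sails is induced by an operator from $\GL_n(\Z)$ taking $\mathscr C$ to $\mathscr C'$.
\end{Theorem}

For $n=3$ this means that a generic cone is determined by the unlabelled graph of its sail. Moreover, the integer invariants can be read off, with an arbitrarily small proportion of errors, from bounded pieces of this graph (see Section~\ref{last}). The exceptional set cannot be dispensed with.

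\begin{Example}[Korkina \cite{Kor95}, see also \cite{Kar04}]
For every integer $m\geq0$ the operator
$$
\begin{pmatrix}0&0&1\\1&0&-m-5\\0&1&m+6\end{pmatrix}
$$
has an invariant cone whose sail is combinatorially the regular triangulation of the plane. The faces lie at integer distances $1$ and $m+2$ from the origin, so these cones are pairwise inequivalent.
\end{Example}

It is convenient to fix the cone and vary the lattice. Let $G=\SL_n(\R)$, and let $X$ be the space of unimodular lattices with its invariant probability measure $\mu$. Put $K(\Lambda)=\conv(\Lambda\cap\R^n_{>0})$ and $\Pi(\Lambda)=\partial K(\Lambda)$. The lattice $g\Z^n$ corresponds to the cone $g^{-1}\R^n_{\geq0}$. Let $\ga=\{a\in\R^n\mid\sum a_i=0\}$, let $e^a$ be the diagonal matrix with entries $e^{a_i}$, and let $A=e^{\ga}$. A matrix is {\it monomial\/} if it is the product of a diagonal matrix and a permutation matrix. The monomial matrices with nonnegative entries, which we call positive, are exactly the automorphisms of the orthant. Thus Theorem~\ref{main} asserts that, on a subset of $X$ of full measure, every isomorphism $\Pi(\Lambda)\to\Pi(\Lambda')$ is induced by a positive monomial matrix taking $\Lambda$ to $\Lambda'$.

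\begin{defin}
Given an $A$-invariant set $\Omega\subset X$, a {\it partner\/} of $\Lambda\in\Omega$ is a pair $(\Lambda',\theta)$, where $\Lambda'\in\Omega$ and $\theta\colon\Pi(\Lambda)\to\Pi(\Lambda')$ is a combinatorial isomorphism. When counting partners we identify $(\Lambda',\theta)$ with $(e^a\Lambda',e^a\theta)$.
\end{defin}

\begin{Theorem}\label{finite}
There are an $A$-invariant set $\Omega$ of full measure and an integer $k$ such that every $\Lambda\in\Omega$ has exactly $k$ partners. The lattices having a partner in a given null set form a null set.
\end{Theorem}

\begin{Theorem}\label{algebraic}
For almost every $\Lambda$ and each of its partners, $\Lambda'=m\Lambda$ or $\Lambda'=m\Lambda^*$, where $m$ is monomial and $\Lambda^*$ is the dual lattice.
\end{Theorem}

Both theorems rest on Theorem~\ref{propagation}, which says that two combinatorially equal sails, once they coincide on a large piece, cannot part. In Section~\ref{end} we rule out the dual lattice, the other orthants and nontrivial automorphisms, and so obtain Theorem~\ref{main}.

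Several devices are borrowed from ergodic rigidity theory. We move along the walls of Weyl chambers as Katok and Spatzier do~\cite{KaSp}, compare orbits at their visits to a Lusin set as Ratner does~\cite{Rat}, and exploit noncommuting root subgroups as Einsiedler and Katok do~\cite{EK}. The ergodicity of nontrivial one-parameter subgroups of $A$ on $X$ (Moore's theorem) is used without further mention.

\section{Stability of sails}

A {\it root\/} is a form $\alpha(a)=a_i-a_j$ on $\ga$, $i\neq j$. For such a root we put $\alpha^\vee=e_i-e_j$ and $u_\alpha(s)=I+sE_{ij}$. Conjugation by $e^a$ multiplies the $(i,j)$ entry of a matrix by $e^{\alpha(a)}$. In this section $C$ denotes various constants depending only on $n$.

If $v\in\R^n$ has no zero coordinates, its {\it position\/} is the point $p(v)\in\ga$ for which all the coordinates of $e^{p(v)}v$ have the same absolute value.

\begin{defin}
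Let $M\geq3$. A lattice $\Lambda\in X$ is {\it $M$-tame\/} if every nonzero $v\in\Lambda$ has no zero coordinates and satisfies $|v_1\cdots v_n|\geq(M+|p(v)|)^{-n}$. It is {\it tame\/} if this holds for some $M$.
\end{defin}

The vectors violating this inequality fill a set of volume $C\int_\ga(M+|a|)^{-n}da=O(1/M)$. By Siegel's mean value theorem,
\begin{equation}\label{tail}
\mu\{\Lambda\text{ is not $M$-tame}\}=O(1/M).
\end{equation}
If $\Lambda$ is $M$-tame, then $e^a\Lambda$ is $(M+|a|)$-tame.

We say that a vertex of $K(\Lambda)$ {\it lies over\/} $a\in\ga$ if it minimizes the form $\ell_a(x)=\sum e^{a_i}x_i$ on $K(\Lambda)$.

\begin{Lemma}\label{stable}
Let $\Lambda$ be $M$-tame, $a\in\ga$, and $R=M+|a|$. Then all the faces of $\Pi(\Lambda)$ are bounded, and the following statements hold.

{\rm 1)} If $v$ lies over $a$, then the coordinates of $e^av$ belong to $[R^{-C},R^C]$. In particular, $|p(v)-a|\leq C\log R$.

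{\rm 2)} At most $C\log^nR$ vertices lie over the unit ball centered at $a$.

{\rm 3)} There is a constant $C_0=C_0(n)\geq1$ such that if
\begin{equation}\label{neutral}
\|e^age^{-a}-I\|\leq R^{-C_0},
\end{equation}
then every vertex over $a$ is also a vertex of $g^{-1}K(g\Lambda)$, and the faces containing it are the same in both polyhedra.
\end{Lemma}

\begin{proof}
We may assume that $a=0$. A nonzero $v\in\Lambda$ satisfies $|v|\geq e^{|p(v)|/n}/(R+|p(v)|)\geq1/(nR)$. By Minkowski's second theorem, $\Lambda$ therefore has a point with all coordinates in $[1,R^C]$. Besides that, if $|v|\leq R^{O(1)}$, then $|p(v)|=O(\log R)$, so that $|v_i|\geq R^{-O(1)}$ for all $i$. This proves 1).

By 1), a vertex $v$ over $0$ lies only over points of an open ball $|b|<C_1\log R$. Since its normal cone is convex, every nonzero form minimized at $v$ has strictly positive coefficients. Hence the faces at $v$ are bounded.

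If a box $\prod[2^{j_i},2^{j_i+1})$ contains two lattice points $v\neq y$, then $2v-y\in\R^n_{>0}$, and $v$ is not a vertex. Together with 1), this observation of Hayes and Larman~\cite{HL} gives 2).

Let $C_0$ be large and $|b|\leq C_1\log R$. On both $\R^n_{>0}$ and $g^{-1}\R^n_{>0}$ we have $\ell_b(x)\geq R^{-C}|x|$, so in either cone the lattice points minimizing $\ell_b$ have length at most $R^C$. A nonzero lattice point of this length has all $|v_i|\geq R^{-O(1)}$, and so belongs to both cones or to neither. The minimizers are thus the same. The two normal cones at $v$ agree in a neighbourhood of one of them, so they coincide by convexity, and 3) follows.
\end{proof}

We call $g$ {\it neutral at\/} $a$ if \eqref{neutral} holds. Note that $g$ then takes vertices over $a$ to vertices over a point at distance $O(\|e^age^{-a}-I\|)$ from $a$.

A {\it flag\/} is a chain $F_0\subset\dots\subset F_{n-1}$ of faces of a sail with $\dim F_i=i$. The {\it move\/} $\tau_i$ replaces $F_i$ by the only other face that fits into the chain. A word in the $\tau_i$ {\it returns\/} at a flag if it fixes this flag. The moves act transitively on flags, and $i$-dimensional faces correspond to the orbits of the moves other than $\tau_i$. Hence an isomorphism taking a flag $\ff$ to a flag $\ff'$ exists if and only if the same words return at $\ff$ and $\ff'$, and then it is unique.

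For $W\subset\ga$ let $\F(W)$ be the set of flags whose vertex lies over a point of $W$. An {\it embedding\/} of $\F(W)$ into another sail is an injective map of flags that commutes with the moves within $\F(W)$. A matrix neutral on $W$ defines an embedding. If $W$ is path-connected, then $\F(W)$ is connected by moves, so {\it two embeddings of $\F(W)$ that agree on one flag coincide}.

Given an isomorphism $\theta\colon\Pi(\Lambda)\to\Pi(\Lambda')$, we write $a\sim a'$ if it takes some vertex over $a$ to a vertex over $a'$.

\begin{Lemma}\label{distortion}
Let $\Lambda$ and $\Lambda'$ be $M$-tame and let $0\sim0$. If $a\sim a'$ and $b\sim b'$, then
$$
|a'-b'|\leq C(1+|a-b|)\log^{n+1}(M+|a|+|b|),
$$
and the same is true with the two sails interchanged.
\end{Lemma}

\begin{proof}
Put $R=M+|a|+|b|$. The vertices over $[a,b]$ form a connected graph with at most $C(1+|a-b|)\log^nR$ vertices, and similarly for $[0,a]$. Adjacent vertices $v,y$ of $\Pi(\Lambda')$ lie over a common point, so $|p(v)-p(y)|\leq C\log(M+|p(v)|)$. It follows that a path of $m$ edges starting over $0$ stays within $|p|\leq C(M+m)^2$. So the images of our two graphs have positions of size at most $R^C$, and each of their edges changes the position by at most $C\log R$.
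\end{proof}

\section{A theorem on propagation}

We first show that the combinatorial type does notice a perturbation of the cone. Fix a root $\alpha=a_i-a_j$. A number $s_0$ is {\it critical\/} for $\Lambda$ if $u_\alpha(s_0)\Lambda$ contains a primitive vector $w$ with $w_i=0$ and all other coordinates positive. Critical numbers are dense in $\R$.

\begin{Lemma}\label{wall}
For almost every $\Lambda$ the following holds. Let $v$ be a vertex over $0$ and let $s_0$ be a sufficiently small critical number. Then there is a $D$ such that the largest degree of a vertex of $\Pi(u_\alpha(s)\Lambda)$ within $D$ edges of $u_\alpha(s)v$ tends to infinity as $s\downarrow s_0$. Here $s$ runs through the values for which $u_\alpha(s)\Lambda$ is tame.
\end{Lemma}

\begin{proof}
Put $\Lambda_0=u_\alpha(s_0)\Lambda$. Let $z$ have $z_i=z_j=0$ and all other coordinates equal to $1$; this vector is fixed by $u_\alpha$. For almost every $\Lambda$ and all critical $s_0$, the only vectors of $\Lambda_0$ with zero $i$-th coordinate are the multiples of $w$, and the ray $\R_{>0}z$ is dense in $\R^n/\Lambda_0$.

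As $\varepsilon=s-s_0\downarrow0$, the sets $S_\varepsilon=\Lambda_0\cap u_\alpha(-\varepsilon)\R^n_{>0}$ decrease to
$$
S_0=(\Lambda_0\cap\R^n_{>0})\cup\{w,2w,\dots\}.
$$
Any compact family of forms with strictly positive coefficients has the same minimizers on $S_\varepsilon$ and $S_0$ for small $\varepsilon$, and these are finite in number. Call two points of $S_0$ adjacent if they are the ends of an edge of $\conv S_0$ on which such a form is minimal. Every adjacency persists in $\conv S_\varepsilon$ for small $\varepsilon$.

The point $w$ is the unique minimizer of $x_i+\delta\sum_{l\neq i}x_l$ for small $\delta>0$. By Lemma~\ref{stable}, the point $u_\alpha(s_0)v$ is also the unique minimizer of a strictly positive form. A generic path between the two forms gives a finite chain of adjacent points joining $u_\alpha(s_0)v$ to $w$. Let $D$ be its length.

It remains to show that $w$ has infinitely many neighbours. Every neighbour has positive $i$-th coordinate. If there were finitely many, then every strictly positive form close to $x_i$ would be smaller at $w$ than at the neighbours, and so would be minimized at $w$. By continuity, $x_i+\delta x_j\geq\delta w_j>0$ on $S_0$ for some $\delta>0$. But the density of $\R_{>0}z$ provides points of $S_0$ with both $x_i$ and $x_j$ arbitrarily small.
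\end{proof}

\begin{Lemma}\label{test}
There are constants $M_0$, $M_1$ and, for each root $\alpha$ and each sign, a number $s$ of this sign with $|s|<1$ and a compact set $B\subset X$ with $\mu(B)>0$, such that for $u=u_\alpha(s)$ and every $L\in B$:

{\rm 1)} $L$ is $M_0$-tame, $uL$ is $M_1$-tame, and $u_\alpha(2s)$ is neutral for $L$ at $-t\alpha^\vee$ for all $t\geq0$;

{\rm 2)} there are a flag $\ff$ of $\Pi(L)$ over $0$ and a word of length at most $M_1$ that returns at exactly one of the flags $\ff$ and $u\ff$.
\end{Lemma}

\begin{proof}
Choose $M_0$ so that the $M_0$-tame lattices have positive measure. The neutrality in 1) holds for all small $s$. For almost every $M_0$-tame $L$, Lemma~\ref{wall} gives an interval of small numbers $s$ of the required sign, for almost all of which $uL$ is tame and no isomorphism takes $\ff$ to $u\ff$. By Fubini's theorem a single $s$ serves a set of lattices of positive measure. It remains to take $M_1$ large and pass to a compact subset.
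\end{proof}

We fix these finitely many triples $(\alpha,s,B)$.

\begin{defin}
An $M$-tame lattice $\Lambda$ is {\it $M$-good\/} if for every triple $(\alpha,s,B)$, every integer $R\geq M$ and every $a\in\ga$ with $|a|\leq R$ there is a $b\in\ker\alpha$ such that
$$
|b|\leq R^{1/3},\qquad e^{a+b}\Lambda=hL,\qquad L\in B,\qquad\|h-I\|\leq R^{-10C_0}.
$$
It is {\it good\/} if this holds for some $M$.
\end{defin}

\begin{Lemma}\label{good}
For almost every $\Lambda$ all the lattices in $A\Lambda$ are good.
\end{Lemma}

\begin{proof}
We use exponential mixing of all orders \cite[Theorem~1.1]{BEG}: for every $q$ there are a $\delta>0$ and a Sobolev norm $\mathcal S$ such that for $\phi_l\in C_c^\infty(X)$ and $b_l\in\ga$
$$
\Bigl|\int\prod_{l=1}^q\phi_l(e^{b_l}\Lambda)\,d\mu-\prod_{l=1}^q\int\phi_l\,d\mu\Bigr|\ll_q e^{-\delta\min_{l\neq l'}|b_l-b_{l'}|}\prod_{l=1}^q\mathcal S(\phi_l).
$$
Put $\eta=R^{-10C_0}$. Let $\phi$ be the convolution of the indicator of $B$ with a smooth probability density on $\{\|h-I\|\leq\eta/3\}$, chosen so that the Sobolev norms of $\phi$ are $R^{O(1)}$. Take $J=[R^{1/6}]$ points $b_l\in\ker\alpha$ with $|b_l|\leq R^{1/3}$, at mutual distances at least $R^{1/6}$. This is possible because $n\geq3$.

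Expand the $2q$-th moment of $\sum_l(\phi(e^{b_l}\Lambda)-\mu(B))$. A term in which some index occurs only once is $O(R^{O(1)}e^{-\delta R^{1/6}})$, and there are $O_q(J^q)$ other terms. By Markov's inequality, for a fixed $a$ all the numbers $\phi(e^{a+b_l}\Lambda)$ vanish with probability $O_q(J^{-q})$. Let $a$ run through an $(\eta/10)$-net in the ball $|a|\leq2R$ consisting of $R^{O(1)}$ points. For large $q$ the resulting probabilities are summable over $R$, and the Borel--Cantelli lemma applies. The radius $2R$ takes care of all the translates $e^c\Lambda$.
\end{proof}

\begin{Theorem}\label{propagation}
There is an $M_*$ with the following property. Let $\Lambda$ be $M$-good, $M\geq M_*$, and let $g$ be a matrix with unit diagonal such that $g\Lambda$ is homothetic to a tame lattice. Put
$$
f(a)=\max_{i\neq j}(\log|g_{ij}|+a_i-a_j),\qquad r(a)=(M+|a|)^{1/2}.
$$
Let $P\subset\ga$ be a path starting at $0$, and let $W$ be the union of the balls of radius $r(a)$ centered at the points $a\in P$. Suppose that $f(0)<-r(0)$ and that an embedding $\theta$ of $\F(W)$ into $\Pi(g\Lambda)$ agrees with $g$ on a flag over $0$. Then $f<-r$ on $P$, and $\theta=g$ on $\F(P)$.
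\end{Theorem}

\begin{proof}
All the estimates below hold once $M_*$ is large. The matrix $g$ is neutral wherever $f\leq-r$, so it suffices to prove the first claim. Suppose that $a_0$ is the first point of $P$ with $f(a_0)=-r(a_0)$. Then $\theta=g$ over $a_0$. Put $r=r(a_0)$, $R=\lceil2r^2\rceil$ and $\lambda=C_0\log R$.

Let the maximum in $f(a_0)$ be attained at $(i,j)$, and take the triple $(\alpha,s,B)$ with $\alpha=a_i-a_j$ and with $s$ of the same sign as $g_{ij}$. Put $u=u_\alpha(s)$ and $a_1=a_0+\frac12(r+\log|s|)\alpha^\vee$. We have $\alpha(\alpha^\vee)=2$ and $\gamma(\alpha^\vee)\leq1$ for all other roots $\gamma$. Hence the $(i,j)$ entry of $e^{a_1}ge^{-a_1}$ equals $s$, while its other off-diagonal entries are at most $e^{-r/2}$ in absolute value. Since $\Lambda$ is $M$-good, there is a point $a_2\in a_1+\ker\alpha$ within $R^{1/3}$ of $a_1$ such that
$$
e^{a_2}\Lambda=hL,\quad L\in B,\quad\|h-I\|\leq e^{-10\lambda},\qquad\|g_1-u\|\leq e^{-10\lambda},
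$$
where $g_1=e^{a_2}ge^{-a_2}$. As $|a_1-a_0|\leq r/\sqrt2$, the set $W$ contains the ball of radius $3\lambda$ centered at $a_2$.

Put $a_3=a_2-\lambda\alpha^\vee$. Then $f(a_3)\leq-2\lambda$. Since $f$ is convex, $f\leq2-2\lambda$ on the unit neighbourhood of $[a_0,a_3]$. So $g$ is neutral there, and $\theta=g$ over this neighbourhood.

Now move the origin of $\ga$ to $a_2$, so that $\theta$ acts from $\Pi(hL)$ to $\Pi(g_1hL)$. The matrix $h$ is neutral for $L$ on the ball $|a|\leq2\lambda$. Hence $\theta h$ is an embedding of the flags of $\Pi(L)$ over this ball, and it agrees with $g_1h$ over $-\lambda\alpha^\vee$. By statement 1) of Lemma~\ref{test}, the matrix $g_1h=u+O(e^{-10\lambda})$ is neutral for $L$ on $[-\lambda\alpha^\vee,0]$. Therefore the flag $\ff$ from statement 2) satisfies
$$
\theta h(\ff)=g_1h\,\ff=(g_1hu^{-1})(u\ff).
$$
A word of length at most $M_1$, applied to $\ff$ or $u\ff$, passes only through flags over a ball of bounded radius. On this ball $g_1hu^{-1}=I+O(e^{-10\lambda})$ is neutral for $uL$. Thus such a word returns at $\ff$ if and only if it returns at $\theta h(\ff)$, that is, if and only if it returns at $u\ff$. This contradicts Lemma~\ref{test}.
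\end{proof}

\begin{corollary}\label{local}
Let $\Lambda$ be $M$-good, let $g\in G$ be sufficiently close to $I$ in terms of $M$, and let $g\Lambda$ be tame. If an isomorphism $\Pi(\Lambda)\to\Pi(g\Lambda)$ agrees with $g$ on a flag over $0$, then $g\in A$.
\end{corollary}

\begin{proof}
Divide each row of $g$ by its diagonal entry and apply Theorem~\ref{propagation} to all paths. We get $f<0$ on $\ga$, so the off-diagonal entries vanish.
\end{proof}

\section{Proof of Theorem~\ref{finite}}

We consider only lattices satisfying Lemma~\ref{good}. Let $Y$ be the set of pairs $(\Lambda,\ff)$ modulo $A$, where $\ff$ is a flag of $\Pi(\Lambda)$. Equivalently, $Y$ is the set of pairs $(Ag,\varphi)$, where $\varphi$ is a flag of integer polytopes in the sail of $g^{-1}\R^n_{\geq0}$, modulo the free action of $\SL_n(\Z)$. The invariant measure on $A\backslash G$ times the counting measure gives a measure $\nu$ on $Y$ (compare~\cite{KS,AA}). The moves change only $\varphi$, so they preserve $\nu$.

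Up to a constant factor, $\nu(Y)$ is the $\mu$-average of the number of flags whose vertex has position in a fixed unit cube. A flag is determined by $n$ vertices of its facet. So, by Lemma~\ref{stable}, this number is $(\log M)^{O(1)}$ for an $M$-tame lattice, and $\nu$ is finite by \eqref{tail}.

Let $\pi(y)$ be the set of words returning at $y\in Y$. The fibres of $\pi$ are countable. Indeed, represent $y$ by a pair $(g,\varphi)$ such that $g\varphi$ lies over $0$, and let $M$ be an integer for which $g\Z^n$ is $M$-good. There are countably many pairs $(\varphi,M)$. When this pair is fixed, Corollary~\ref{local} shows that two points of a fibre with sufficiently close matrices $g$ coincide.

The conditional measures of $\nu$ on the fibres are therefore atomic. The conditional mass of the point $y$ itself is positive almost everywhere. It is invariant under the moves, since they preserve $\nu$ and permute the fibres. Hence it depends only on the orbit $A\Lambda$, and by ergodicity it is a constant $1/k$. Thus almost every conditional measure is uniform on $k$ atoms, and a null set contains atoms of only a null set of fibres. Removing countably many null sets in turn, we obtain a subset of $Y$ of full measure that is invariant under the moves and consists of complete $k$-tuples of atoms. Let $\Omega$ be the corresponding set of lattices. The partners of $\Lambda$ correspond bijectively to the $k$ atoms in the fibre of $(\Lambda,\ff)$, which proves the theorem.

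\section{Proof of Theorem~\ref{algebraic}}\label{proof3}

We follow a partner while $\Lambda$ moves along a root subgroup. Put
$$
H_\alpha=\{a\in\ga\mid\alpha(a)+|a|^{2/3}\leq1\}.
$$

\begin{Lemma}\label{transport}
For almost every $\Lambda$ and each partner $(\Lambda',\theta)$ there is an automorphism $\alpha\mapsto\alpha'$ of the root system such that, whenever $a\sim a'$,

{\rm 1)} if $\alpha(a)\leq-2|a|^{2/3}$, then $\alpha'(a')\leq O(1)-|a'|^{1/2}$;

{\rm 2)} if $\alpha(a)\leq O(|a|^{2/3})$ and $a\to\infty$, then $\alpha'(a')\leq o(|a'|)$.

\noindent For almost every $s$ there are an $s'\neq0$ and a partner $(u_{\alpha'}(s')\Lambda',\theta_1)$ of $u_\alpha(s)\Lambda$ such that
\begin{equation}\label{agree}
\theta_1u_\alpha(s)=u_{\alpha'}(s')\theta\quad\text{over a translate of }H_\alpha.
\end{equation}
This gives a bijection between the partners of $\Lambda$ and those of $u_\alpha(s)\Lambda$, and corresponding partners have the same automorphism of the root system.
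\end{Lemma}

\begin{proof}
For $\Lambda\in\Omega$ choose measurably a basis, a flag $\ff$ over $0$, representatives of the $k$ partners for which $\theta\ff$ lies over $0$, bases of these representatives, and an integer $M\geq M_*$ for which all these lattices are $M$-good. By Lusin's theorem these data, including the integer coordinates of the flags $\ff$ and $\theta\ff$, are continuous on a compact set $Z$ with $\mu(Z)>2/3$. Let $Z_1$ consist of those $\Lambda\in Z$ for which, for every $\alpha$, there are arbitrarily small $s\neq0$ with $u_\alpha(s)\Lambda\in Z$. By Fubini's theorem, $\mu(Z_1)=\mu(Z)$.

Suppose first that $\Lambda\in Z_1$ and $u\Lambda\in Z$, where $u=u_\alpha(s)$ and $s\neq0$ is small in terms of $Z$. By uniform continuity, to each partner $(\Lambda',\theta)$ of $\Lambda$ there corresponds a partner $(h\Lambda',\theta_1)$ of $u\Lambda$ with $h$ close to $I$ and $\theta_1u\ff=h\theta\ff$. Rescaling the coordinates, we assume that $h$ has unit diagonal. We have $h\neq I$, for otherwise $\theta_1^{-1}\theta$ would contradict Corollary~\ref{local}.

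Let $a\in H_\alpha$ and $a\sim a'$. For large $T$, the broken line through $0$, $-T\alpha^\vee$, $a-T\alpha^\vee$, $a$ lies in $\{\alpha(c)+|c|^{2/3}\leq2\}$. Mark points $c_l$ on it at steps of length at most $1$, and choose $c_l'$ with $c_l\sim c_l'$, starting at $0$ and ending at $a'$. Let $P$ be the broken line through the $c_l'$, and define $W$ as in Theorem~\ref{propagation}. If $d'\in W$ and $d\sim d'$, then Lemma~\ref{distortion} gives $|d-c_l|=O_M((1+|c_l|)^{0.6})$ for some $l$. Hence $\alpha(d)+\frac12|d|^{2/3}\leq O_M(1)$. If $s$ is small enough, independently of $a$, then $u$ is neutral at all such $d$. So $\theta_1u\theta^{-1}$ is an embedding of the flags of $\Pi(\Lambda')$ over $W$, and Theorem~\ref{propagation} applies to $\Lambda'$ and $h$. We get $\theta_1u=h\theta$ over $H_\alpha$, and
\begin{equation}\label{beta}
\beta(a')\leq O(1)-|a'|^{1/2}\qquad(a\in H_\alpha,\ a\sim a')
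\end{equation}
for every root $\beta$ whose entry in $h$ is nonzero. A point $a$ with $\alpha(a)\leq O(|a|^{2/3})$ lies within $O(|a|^{2/3})$ of $H_\alpha$, so for such points $\beta(a')\leq o(|a'|)$ by Lemma~\ref{distortion}.

Let $Q$ be the closed cone where all these $\beta$ are nonpositive, and let $Q^-$ be a cone obtained in the same way from $-\alpha$. Every point $a'\to\infty$ lies within $o(|a'|)$ of $Q\cup Q^-$, whence $Q\cup Q^-=\ga$. Each of the two cones lies in a half-space, so they are opposite half-spaces. Therefore $h=u_{\alpha'}(s')$ for a single root $\alpha'$, this root does not depend on $s$, and $(-\alpha)'=-\alpha'$. This proves 1) and 2) for $\Lambda\in Z_1$.

If $\alpha\neq\gamma$, then \eqref{beta} along a ray with $\alpha<0<\gamma$ shows that $\alpha'\neq\gamma'$. Suppose that $\alpha+\gamma$ is a root, and let $a'\to\infty$ along a ray on which $\alpha'$ and $\gamma'$ are negative. By 2) for $-\alpha$ and $-\gamma$, eventually $\alpha(a)<0$ and $\gamma(a)<0$. By 2) for $\alpha+\gamma$, the root $(\alpha+\gamma)'$ is nonpositive on this ray. So it is a nonnegative combination of $\alpha'$ and $\gamma'$ distinct from both, that is, $(\alpha+\gamma)'=\alpha'+\gamma'$. Thus $\alpha\mapsto\alpha'$ is an automorphism, and so has the form $\pm w$ with $w$ a permutation.

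By 1), the far part of a ray inside a Weyl chamber is sent deep into the image of this chamber under the automorphism. For $n\geq3$ an automorphism is determined by its action on the chambers of any half-space $\alpha<0$, since no permutation reverses all the orderings in which $i$ precedes $j$. Hence 1) determines the automorphism, and partners related by \eqref{agree} have the same one.

Finally, 1) and 2) are unaffected by replacing $\Lambda$ with $e^c\Lambda$. For fixed $s$ and almost every $\Lambda$, the ergodic theorem gives arbitrarily large $t$ for which $Z_1$ contains both $e^{-t\alpha^\vee}\Lambda$ and
$$
e^{-t\alpha^\vee}u_\alpha(s)\Lambda=u_\alpha(se^{-2t})e^{-t\alpha^\vee}\Lambda.
$$
It remains to apply the above to this pair.
\end{proof}

We call the partner in \eqref{agree} the {\it transport\/} of $(\Lambda',\theta)$. The next lemma shows that it is unique.

\begin{Lemma}\label{unique}
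For almost every $\Lambda$ the following holds. If two partners satisfy $\theta_2=g\theta_1$ over a translate of an open cone in $\ga$, where $g$ is a linear map, then $g$ is positive monomial. In particular, $g=I$ if $g$ is unipotent or is a product of two matrices of the form $u_\beta(t)$.
\end{Lemma}

\begin{proof}
A linear map is determined by the image of one flag. There are finitely many partners. So there is a radius $\rho(\Lambda)$ such that any two of them that are related by a linear map over the ball $|a|\leq\rho(\Lambda)$ are related by it everywhere. By Poincar\'e recurrence, on every rational ray $\rho(e^a\Lambda)$ stays bounded along some sequence $a\to\infty$. Hence $\theta_2=g\theta_1$ everywhere. Then $g$ takes one Klein polyhedron to the other and preserves their common recession cone, the orthant.
\end{proof}

\begin{Lemma}\label{linear}
For almost every $\Lambda$ and each partner there are numbers $c_\alpha\neq0$ such that $s'=c_\alpha s$ for almost all $s$. They are preserved by almost all transports. The map $u_\alpha(s)\mapsto u_{\alpha'}(c_\alpha s)$ extends to an automorphism $\sigma$ of $G$ of the form
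$$
\sigma(g)=mgm^{-1}\quad\text{or}\quad\sigma(g)=m(g^{\top})^{-1}m^{-1},
$$
where $m$ is monomial and $|\det m|=1$.
\end{Lemma}

\begin{proof}
Let $\alpha$, $\gamma$, $\alpha+\gamma$ be roots. Their subgroups generate a Heisenberg group $N$. We identify both $N$ and the group $N'$ generated by $u_{\alpha'}$, $u_{\gamma'}$ with the group of matrices
$$
(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},
$$
so that $u_\alpha(s)$, $u_{\alpha'}(s)$ become $(s,0,0)$, and $u_\gamma(s)$, $u_{\gamma'}(s)$ become $(0,s,0)$.

For almost every $g\in N$, three successive transports give a partner $(\Phi(g)\Lambda',\theta_g)$ of $g\Lambda$ with $\Phi(g)\in N'$. It satisfies $\theta_gg=\Phi(g)\theta$ over the far part of every closed cone on which $\alpha$ and $\gamma$ are negative. Its transport by an element $u$ of one of the three root subgroups satisfies the analogous relation, and so does $\theta_{ug}$. By Lemma~\ref{unique} they coincide. Thus $\Phi(ug)\Phi(g)^{-1}$ is almost always a nontrivial element of the corresponding root subgroup of $N'$.

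Left multiplication by $(s,0,0)$ preserves $y$ and $z-xy$. Multiplication by $(0,s,0)$ preserves $x$ and $z$, and multiplication by $(0,0,s)$ preserves $x$ and $y$. So almost everywhere
$$
\Phi(x,y,z)=(P(x),Q(y),T(x,z)),\qquad T(x,z)=P(x)Q(y)+S(y,z-xy),
$$
with measurable $P$, $Q$, $T$, $S$. For almost all $y_1,y_2$ we have $Q(y_1)\neq Q(y_2)$ and
$$
(Q(y_2)-Q(y_1))P(x)=S(y_1,z-xy_1)-S(y_2,z-xy_2).
$$
In the variables $\xi_l=z-xy_l$ this is Pexider's equation $F(\xi_1-\xi_2)=S_1(\xi_1)-S_2(\xi_2)$. Its measurable solutions are almost everywhere affine with a common slope. Hence $P$ is affine with some slope $c_\alpha$, and $S(y,\cdot)$ is affine with a slope $\kappa$ independent of $y$. It follows that $Q$ is affine with slope $c_\gamma=\kappa/c_\alpha$, and $T$ is affine in $z$ with slope $\kappa$.

Thus, at almost every point of $N\Lambda$, the three transports are linear with constant slopes. Transports are bijections of the sets of partners, and $N$ preserves $\mu$. So, for almost every $\Lambda$ and all its partners, the slopes exist, the map $E_\alpha\mapsto c_\alpha E_{\alpha'}$ respects the relations $[E_{ij},E_{jl}]=E_{il}$ for distinct $i,j,l$, and $c_\beta$ is preserved by transport along $\alpha$ whenever the angle between $\alpha$ and $\beta$ is $0$, $\pi/3$ or $2\pi/3$. Any other root is a sum of two such roots $\beta$, so its slope is preserved as well.

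After composing with a permutation and possibly with $g\mapsto(g^\top)^{-1}$, we have $\alpha'=\alpha$ and $c_{il}=c_{ij}c_{jl}$. Then $c_{ij}=d_i/d_j$ for some nonzero $d_i$, which gives the required form of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
Let $\sigma$ act on $X$ by $L\mapsto mL$ or $L\mapsto mL^*$, according to its form. Consider the finite set
$$
\LL(\Lambda)=\{\sigma^{-1}\Lambda'\mid(\Lambda',\theta)\text{ is a partner of }\Lambda\},
$$
where each partner is taken with its own $\sigma$. This set does not depend on the choice of representatives. It contains $\Lambda$, since $\sigma=\mathrm{id}$ for the identity partner by Lemma~\ref{unique}. By Lemma~\ref{linear}, $\LL(u\Lambda)=u\LL(\Lambda)$ for almost all $\Lambda$ and almost all $u$ in each root subgroup. These $u$ generate $G$, so $g^{-1}\LL(g\Z^n)$ is almost everywhere constant. In particular, $\LL(\Lambda)$ is almost always invariant under the stabilizer $\Gamma_\Lambda$ of $\Lambda$ in $G$.

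Let $(\Lambda',\theta)$ and $(\Lambda'',\tilde\theta)$ be partners of $\Lambda$ with automorphisms $\sigma$ and $\tilde\sigma$, and let $\theta_1$, $\tilde\theta_1$ be their transports by $u=u_\alpha(s)$. Then $(\tilde\sigma(u)\Lambda'',\tilde\theta_1\theta_1^{-1})$ is a partner of $\sigma(u)\Lambda'$, and
$$
\tilde\theta_1\theta_1^{-1}\sigma(u)=\tilde\sigma(u)\tilde\theta\theta^{-1}
$$
over the far part of every closed cone on which $\alpha'$ is negative. This follows from \eqref{agree} and statement 2) of Lemma~\ref{transport} for $-\alpha$. By the last claim of Theorem~\ref{finite}, our lemmas apply to $\Lambda'$ and $\sigma(u)\Lambda'$. Hence, by Lemma~\ref{unique}, the partner $(\Lambda'',\tilde\theta\theta^{-1})$ of $\Lambda'$ has automorphism $\tilde\sigma\sigma^{-1}$.

It follows that $\LL(\Lambda')=\sigma\LL(\Lambda)$. So $\LL(\Lambda)$ is also invariant under $\Gamma_L$, where $L=\sigma^{-1}\Lambda'$. The stabilizer of the finite set $\LL(\Lambda)$ contains $\Gamma_\Lambda$ as a subgroup of finite index. As is well known, $\SL_n(\Z)$ is a maximal discrete subgroup of $G$. Therefore $\Gamma_L\subset\Gamma_\Lambda$. A lattice invariant under $\Gamma_L$ is homothetic to $L$, so $L=\Lambda$ and $\Lambda'=\sigma\Lambda$.
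\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

We keep the notation of Section~\ref{proof3} and assume that $\Lambda$ is generic.

\begin{Lemma}\label{positive}
All the slopes $c_\alpha$ are positive.
\end{Lemma}

\begin{proof}
Suppose that $c=c_\alpha<0$, where $\alpha=a_i-a_j$. For small $s$ the matrix $u_\alpha(s)$ is neutral on the ray $\{-t\alpha^\vee\mid t\geq0\}$. By statement 1) of Lemma~\ref{transport}, $u_{\alpha'}(cs)$ is neutral at all the points $a'$ related to points of this ray. So for almost all small $s$ the relation \eqref{agree} extends to the whole ray. For a vertex $v$ over $0$ we thus have isomorphisms
$$
\Pi(u_\alpha(s)\Lambda)\to\Pi(u_{\alpha'}(cs)\Lambda'),\qquad u_\alpha(s)v\mapsto u_{\alpha'}(cs)\theta v.
$$
Take a small critical number $s_0$. To contradict Lemma~\ref{wall}, we show that in the second sail the degrees within any fixed distance of the marked vertex stay bounded as $s\downarrow s_0$.

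Put $\Lambda_0=u_\alpha(s_0)\Lambda$ and $L=\sigma\Lambda_0=u_{\alpha'}(cs_0)\Lambda'$. For almost every $\Lambda$, no nonzero vector of $\Lambda_0^*$ has a zero coordinate. Indeed, $s_0=-w_i/w_j$ for some $w\in\Lambda$. The only coordinate of $\xi\in\Lambda^*$ that changes becomes $(\xi_iw_i+\xi_jw_j)/w_j$. For fixed nonzero integer coordinates of $w$ and $\xi$, this is a nonzero analytic function of the basis of $\Lambda$, since $n\geq3$.

We claim that the tangent cone of $K(L)$ at each vertex is spanned by finitely many bounded edges. If $L=m\Lambda_0^*$, then $K(L)$ is a generalized polyhedron by Moussafir's theorem. An unbounded edge would be parallel to a lattice vector on the boundary of the orthant, and there are no such vectors. If $L=m\Lambda_0$, then each coordinate half-axis is dense in $\R^n/L$. So a nonzero nonnegative form with a zero coefficient has infimum $0$ on $K(L)$, and this infimum is not attained. The forms minimized at a vertex therefore make up, up to scaling, a compact family of strictly positive forms. Near this family only finitely many lattice points compete for the minimum, and the claim follows.

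Since $c<0$, the sets $L\cap u_{\alpha'}(c(s_0-s))\R^n_{>0}$ {\it increase\/} to $L\cap\R^n_{>0}$ as $s\downarrow s_0$. Once such a set contains a vertex of $K(L)$ and all its neighbours, its convex hull has the same edges at this vertex as $K(L)$ has. The marked point is a vertex of $K(L)$ by Lemma~\ref{stable}. So the ball of any fixed radius around it eventually coincides with the corresponding finite ball in the graph of $K(L)$, as required.
\end{proof}

Write $m$ as a permutation matrix times $\mathrm{diag}(d_1,\dots,d_n)$. The slopes are $d_i/d_j$ if $\sigma\Lambda=m\Lambda$, and $-d_j/d_i$ if $\sigma\Lambda=m\Lambda^*$. Since $n\geq3$, two of the $d_i$ have the same sign, so Lemma~\ref{positive} excludes the second case. In the first case it shows that all the $d_i$ have the same sign. Thus $\Lambda'=m\Lambda$ with $m$ positive monomial, and $m^{-1}\theta$ is an automorphism of $\Pi(\Lambda)$.

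It remains to show that $\Pi(\Lambda)$ has no nontrivial automorphisms. Almost no lattice is preserved by a positive monomial matrix other than $I$. So the group of automorphisms is finite by Theorem~\ref{finite}, and each automorphism, regarded as a partner, has $\sigma=\mathrm{id}$ and $\alpha'=\alpha$. Suppose that an automorphism $\theta$ has prime order $q$. We use the degree argument behind Newman's theorem on periodic maps~\cite{New}.

Extend $\theta$ simplicially to the barycentric subdivision of $\Pi=\Pi(\Lambda)$. Define $F\colon\Pi\to\ga$ by
$$
F(x)=\sum_{l=0}^{q-1}p(\theta^lx)
$$
at the vertices of the subdivision, and extend it linearly. The map $p\colon\Pi\to\ga$ is a homeomorphism. If $x$ belongs to a face with a vertex over $a$, then $p(x)=a+O(\log|a|)$ as $a\to\infty$, by Lemma~\ref{stable}. By statement 2) of Lemma~\ref{transport}, the direction of each $p(\theta^lx)$ approaches the closed Weyl chamber containing $a$. Any two nonzero vectors of a closed chamber make an acute angle. Hence $\langle F(x),p(x)\rangle\gg|p(x)|^2$ outside a compact set, and $F\circ p^{-1}$ is a proper map of degree $1$.

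On the other hand, $F\circ\theta=F$, and $\theta$ acts freely on the simplices of top dimension, since they correspond to flags. So the preimages of a generic point split into orbits of $q$ points, each contributing $\pm q$ or $0$ to the degree. This contradiction proves Theorem~\ref{main}.

\section{Partial quotients and the three-dimensional case}\label{last}

The union of the faces containing a vertex, considered up to $\GL_n(\Z)$, is a multidimensional partial quotient. Theorem~\ref{main} implies that it can usually be recovered from a finite amount of combinatorial information.

\begin{corollary}
For every $\varepsilon>0$ there are a number $D$ and a rule that assigns a partial quotient to the combinatorial type of the $D$-neighbourhood of a marked vertex, with the following properties.

{\rm 1)} For almost every $\Lambda$, the rule is correct at the vertex over $a$ for a set of points $a\in\ga$ of density greater than $1-\varepsilon$.

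{\rm 2)} Let $n=3$, and consider the lattices of all the ideal classes of a totally real cubic field, in all the orthants. If the discriminant is large enough, the same rule is correct over more than $1-\varepsilon$ of the total area of the corresponding compact $A$-orbits.
\end{corollary}

\begin{proof}
Almost every lattice has exactly one vertex over $0$. By Theorem~\ref{main}, its partial quotient is almost everywhere a measurable function of the combinatorial type of the sail with this vertex marked. This function takes countably many values. By martingale convergence, it agrees with a function of the $D$-neighbourhood on a set of measure greater than $1-\varepsilon$ when $D$ is large. Now 1) follows from the ergodic theorem.

By Lemma~\ref{stable}, near a tame lattice with one vertex over $0$ both the partial quotient and the $D$-neighbourhood are constant. So the rule is correct on an open set of measure greater than $1-\varepsilon$. By the theorem of Einsiedler, Lindenstrauss, Michel and Venkatesh~\cite{ELMV}, the normalized area measures on the unions of orbits in 2) converge weakly to $\mu$ as the discriminant grows. This gives 2).
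\end{proof}

For $n=3$ a sail is a decomposition of the plane into polygons, any two of which are disjoint or meet in a vertex or an edge. Its graph is therefore planar and $3$-connected. By Whitney's theorem, which holds for infinite graphs~\cite{Imr}, an isomorphism of such graphs takes faces to faces. We obtain the following form of Theorem~\ref{main}.

\begin{corollary}
Outside a set of measure zero, two simplicial cones in $\R^3$ are $\GL_3(\Z)$-equivalent if and only if the graphs of their sails are isomorphic.
\end{corollary}

We conclude with what is not proved here. Theorem~\ref{main} does not exclude that a generic sail is isomorphic to the sail of an exceptional cone. Lattices with positive norm minimum form a null set, so the theorem also says nothing about the Oppenheim conjecture as reformulated in~\cite{GL}.

\end{document}
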